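\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
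\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Heat kernel null sets]{Heat kernel null sets and quasi-invariance in stratified Banach-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stratified Banach-Lie groups in which the Aronszajn null sets coincide with the heat kernel null sets. They are the groups whose Lie algebra has a closed ideal of finite codimension with finite-dimensional commutator. The same condition characterizes the groups on which every hypoelliptic heat kernel measure is quasi-invariant under its Cameron--Martin space. This proves a conjecture of Eldredge, Gordina, Le Donne and Li on groups with finite-dimensional commutator subgroup, and shows that their hypothesis can be weakened but not removed, even in step two. We also show that one of the two implications holds in every infinite-dimensional Carnot group.
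\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An infinite-dimensional Banach space carries no Haar measure, so negligible sets have to be defined in some other way. One can ask that a set split into countably many pieces, each negligible along the lines in one direction, which leads to Aronszajn null sets. One can also ask that the set be null for all translates of all non-degenerate Gaussian measures. Phelps \cite{Phelps} showed that the first property implies the second, and Cs\"ornyei \cite{Csornyei} proved the converse.

Both notions have non-commutative versions. Le Donne, Li and Moisala \cite{LLM} defined Aronszajn null sets in infinite-dimensional Carnot groups by using horizontal lines. The role of Gaussian measures is played by hypoelliptic heat kernel measures, that is, by the endpoint distributions of horizontal Brownian motions. Eldredge, Gordina, Le Donne and Li \cite[Theorem 7.3]{EGLL} proved that the Aronszajn null sets and the heat kernel null sets agree in the Heisenberg-like groups of \cite{DG}. These are the stratified Banach-Lie groups of step $2$ with finite-dimensional commutator subgroup. They conjectured that the restriction on the step is unnecessary \cite[Conjecture 8.5]{EGLL}, and suggested that finite dimensionality of the commutator subgroup, and perhaps nilpotency, might be unnecessary as well.

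The restriction to step $2$ comes from the regularity theory of the heat kernel. On Heisenberg-like groups, quasi-invariance is due to Baudoin, Gordina and Melcher \cite{BGM}, and equivalence with the product of a Gaussian and a Lebesgue measure is due to Driver, Eldredge and Melcher \cite{DEM}. In higher step, Melcher \cite{Melcher09,Melcher21} proved quasi-invariance for \emph{elliptic} heat kernel measures. Hypoelliptic heat kernels with infinitely many vertical directions, including quasi-invariance in the Heisenberg-like case, are studied in the dissertation of Phillips \cite{Phillips}.

In this paper we decide the question for every stratified Banach-Lie group. The answer depends on an algebraic condition, whose name we borrow from group theory.

\begin{definition}\label{d.FAF}
A Banach-Lie algebra $\g$ is \emph{finite-by-abelian-by-finite} if it has a closed ideal $\n$ such that $\g/\n$ and $[\n,\n]$ are finite-dimensional.
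\end{definition}

\begin{theorem*}[Theorem~\ref{t.main}]
For a stratified Banach-Lie group $G$ with Lie algebra $\g$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item A Borel subset of $G$ is Aronszajn null if and only if it is heat kernel null.
\item Every heat kernel measure on $G$ is quasi-invariant under left and right translation by its Cameron--Martin space.
\item $\g$ is finite-by-abelian-by-finite.
\end{enumerate}
\end{theorem*}

Taking $\n=\g$ proves the conjecture. In that case we also show, in any step, that a heat kernel measure is equivalent to the product of its Gaussian measure with Lebesgue measure (Corollary~\ref{c.GH}). Condition (c) holds for many groups with infinite-dimensional commutator subgroup, but it fails for the $\ell_2$-product of three-dimensional Heisenberg groups. Whenever it fails, so does (a), in a strong form.

\begin{theorem*}[Theorem~\ref{t.singular}]
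If $\g$ is not finite-by-abelian-by-finite, then some heat kernel measure is concentrated on a Borel set that has at most two points on each horizontal line whose direction lies outside a fixed closed hyperplane.
\end{theorem*}

The implication from heat kernel null to Aronszajn null, on the other hand, is always true. Theorem~\ref{t.charge} proves it in every infinite-dimensional Carnot group, nilpotent or not, with heat kernel measures understood as weak limits of finite-dimensional ones.

The paper is organized as follows. Section~\ref{s.prelim} contains the definitions. In Section~\ref{s.charge} we adapt the construction of \cite{Csornyei,EGLL} to heat kernel measures. Section~\ref{s.QI} proves quasi-invariance under condition (c), by means of Cameron--Martin shifts that take place in a short time interval. In Section~\ref{s.singular} we show that, when (c) fails, the endpoint of a generic Brownian motion records a large random matrix from which a coordinate of the endpoint can be read off a second time. This constraint produces the singular measures. The main theorem is deduced in Section~\ref{s.main}, and Section~\ref{s.questions} lists some open questions.

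\section{Preliminaries}\label{s.prelim}

\subsection{Infinite-dimensional Carnot groups}

We follow \cite{LLM,EGLL}. An \emph{infinite-dimensional Carnot group} is a topological group $G$ with dilations $(\delta_t)_{t\in\R}$ and a complete left-invariant homogeneous distance $d$, in which some increasing sequence of finite-dimensional Carnot subgroups has dense union. Its first layer $V_1(G)$ consists of those $Y$ for which $t\mapsto\delta_tY$ is a one-parameter subgroup. A \emph{horizontal line} is a curve $t\mapsto g\,\delta_tY$ with $g\in G$ and $Y\in V_1(G)\setminus\{e_G\}$. A sequence $\cX=(X_1,X_2,\dots)$ in $V_1(G)$ is \emph{Carnot-spanning} if $X_1,\dots,X_n$ generate a finite-dimensional Carnot subgroup $H_n$ for each $n$, and $\bigcup_nH_n$ is dense.

\begin{definition}
For $Y\in V_1(G)$, let $\cA(Y)$ be the class of Borel sets $E$ such that $\{t: g\,\delta_tY\in E\}$ is Lebesgue null for all $g\in G$. For a finite or infinite sequence $\cX=(X_i)$, let $\cA(\cX)$ be the class of unions $\bigcup_iE_i$ with $E_i\in\cA(X_i)$. A Borel set is \emph{Aronszajn null} if it belongs to $\cA(\cX)$ for every Carnot-spanning sequence $\cX$.
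\end{definition}

These classes are left-invariant and closed under countable unions. We shall use the following two known facts.

\begin{proposition}[{\cite[Proposition 3.12]{LLM}, \cite[Proposition 2.7]{EGLL}}]\label{p.LLM}
A Borel set $E$ belongs to $\cA(X_1,\dots,X_n)$ if and only if $y^{-1}E\cap H_n$ is Haar null in $H_n$ for every $y\in G$.
\end{proposition}

\begin{lemma}[{\cite[Lemma 7]{Csornyei}, \cite[Lemma 5.9]{EGLL}}]\label{l.Borel}
For a Borel subset $E$ of a Polish space there are Borel sets $E_\sigma$, indexed by finite sequences of natural numbers, such that $E_\emptyset=E$, the sets $E_{(\sigma,j)}$ increase to $E_\sigma$ as $j\to\infty$, and $\bigcap_n\overline{E_{(j_1,\dots,j_n)}}\subset E$ for every infinite sequence $(j_n)$.
\end{lemma}

\subsection{Stratified Banach-Lie groups}

A \emph{stratified Banach-Lie algebra} is a separable Banach space $\g=V_1\oplus\dots\oplus V_s$, with closed summands, and with a bounded Lie bracket such that $[V_i,V_j]\subset V_{i+j}$ (where $V_i=0$ for $i>s$) and $V_1$ generates a dense subalgebra. The \emph{stratified Banach-Lie group} $G$ is the set $\g$ with the Baker--Campbell--Dynkin--Hausdorff product. We do not write the exponential map, so the identity is $0$ and $g^{-1}=-g$. With its norm topology, $G$ is an infinite-dimensional Carnot group \cite[Section 2.2]{EGLL}. Its first layer is $W:=V_1$, and a sequence in $W$ is Carnot-spanning exactly when its span is dense.

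A \emph{monomial} of length $j$ is an iterated bracket of $j$ elements of $W$, called its \emph{letters}. A subspace is \emph{cofinite} if it is closed and has finite codimension. The degree of a polynomial on a Carnot group always means its degree with respect to the dilations.

\subsection{Heat kernel measures}

Let $B^1,B^2,\dots$ be independent standard real Brownian motions. For a finite sequence $T=(T_i)$ in $W$, put $B^T=\sum_iT_iB^i$ and let $g^T$ solve $dg=g\circ dB^T$, $g_0=0$, in the Carnot subgroup $G_T$ generated by $T$. By the Chen--Strichartz formula \cite{Baudoin}, there are bounded multilinear maps $A_j:W^j\to V_j$, independent of $T$, such that
\begin{equation}\label{e.Chen}
g_t^T=\sum_{j=1}^s\sum_{i_1,\dots,i_j}A_j(T_{i_1},\dots,T_{i_j})\int_{0<t_1<\dots<t_j<t}\circ dB^{i_1}_{t_1}\cdots\circ dB^{i_j}_{t_j}.
\end{equation}
Write $\|T\|_1=\sum_i\|T_i\|$ and $\|T\|_\ast=(\E\|B_1^T\|^2)^{1/2}$.

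\begin{lemma}\label{l.continuity}
There is $C=C(G)$ such that, for finite sequences $T,T'$ and $\phi\in\g^\ast$,
\begin{align}
\E\|g_1^T-g_1^{T'}\|&\leqslant C\|T-T'\|_1(1+\|T\|_1+\|T'\|_1)^{s-1},\label{e.l1}\\
\|\phi(g_1^T)-\phi(g_1^{T'})\|_{L^2}&\leqslant C\|\phi\|\,\|T-T'\|_\ast(1+\|T\|_\ast+\|T'\|_\ast)^{s-1}.\label{e.weak}
\end{align}
\end{lemma}

\begin{proof}
The integrals in \eqref{e.Chen} are bounded in $L^2$ uniformly in the indices, which gives \eqref{e.l1}. For \eqref{e.weak} we allow different sequences $T^1,\dots,T^j$ in the slots of $A_j$. By multilinearity it suffices to bound the resulting term by $C\|\phi\|\prod_l\|T^l\|_\ast$. Converting to It\^o integrals gives one term for each way of contracting disjoint pairs of adjacent slots. By the It\^o isometry, the $L^2$ norm of such a term is at most the Hilbert--Schmidt norm of the contracted tensor. To compute this norm, insert $\sum_i\xi^l_iT^l_i$ in the $l$th slot of $\phi\circ A_j$, where the standard Gaussian sequences $\xi^l$ coincide on contracted pairs and are otherwise independent. Then average over the paired sequences, and take the $L^2$ norm in the others. By Cauchy--Schwarz the result is at most $\|\phi\|\|A_j\|\prod_l\|T^l\|_\ast$.
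\end{proof}

Let $\gamma$ be a centered non-degenerate Gaussian measure on $W$, with Cameron--Martin space $H$, and let $B$ be the associated Brownian motion on $W$; see \cite{Bogachev}. Then $H$ is dense in $W$. For an orthonormal basis $(T_i)$ of $H$ we have $B=\sum_iT_iB^i$, with convergence in $L^2$ at each time. By \eqref{e.weak}, the variables $\phi(g_1^{(T_1,\dots,T_n)})$ converge in $L^2$ for each $\phi\in\g^\ast$. Also by \eqref{e.weak}, the same limit is obtained from any other finite-dimensional approximations of $B$ that are jointly Brownian with $B$ and converge in $L^2$.

\begin{definition}\label{d.HK}
A Borel probability measure $\nu$ on $G$ is the \emph{heat kernel measure} induced by $\gamma$ if $\phi_\ast\nu$ is the law of this limit for every $\phi\in\g^\ast$. A Borel set $E$ is \emph{heat kernel null} if $\nu(g^{-1}E)=0$ for all heat kernel measures $\nu$ and all $g\in G$.
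\end{definition}

Each $\gamma$ induces at most one heat kernel measure. It is invariant under inversion, because the finite-dimensional ones are. When $[G,G]$ is finite-dimensional, the variables $g_1^{(T_1,\dots,T_n)}$ themselves converge, and we recover the endpoint law of the solution of $dg=g\circ dB$, which is the definition in \cite{EGLL}.

By \eqref{e.l1}, $g_1^T$ is defined for all $T\in\ell_1(\N;W)$, and its law $\nu_T$ is weakly continuous in $T$. If $T$ has dense span, then $\nu_T$ is a heat kernel measure.

\begin{remark}
All the measures constructed in Sections~\ref{s.charge} and~\ref{s.singular} on a stratified Banach-Lie group can be taken of the form $\nu_T$, for which the series \eqref{e.Chen} converges absolutely. So the main theorem is unchanged if one requires a stronger mode of convergence in Definition~\ref{d.HK}.
\end{remark}

\section{Heat kernel measures charging a given set}\label{s.charge}

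In this section $G$ is any infinite-dimensional Carnot group. The selection scheme below is that of \cite{Csornyei} and \cite[Theorem 5.5]{EGLL}. Those proofs use a convolution structure which heat kernel measures lack, and we replace it by the continuity of translations in $L^1_{\rm loc}$.

\begin{theorem}\label{t.charge}
Let $\cX=(X_i)$ be Carnot-spanning, let $E\notin\cA(\cX)$ be a Borel set, and let $r_i>0$. There are $x\in E$ and $\eps_i\in(0,r_i)$ such that the time-one heat kernel measures of $\frac12\sum_{i\leqslant n}\eps_i^2X_i^2$ on $H_n$ converge weakly to a probability measure $\nu$ with $\nu(x^{-1}E)\geqslant1/2$.
\end{theorem}

\begin{proof}
For $\eps=(\eps_1,\dots,\eps_n)$, let $g^\eps\in H_n$ be the time-one value of the Brownian motion driven by $\sum_{i\leqslant n}\eps_iX_iB^i$, with $g^\emptyset=e_G$. By \eqref{e.Chen}, $g^{(\eps,t)}\to g^\eps$ almost surely as $t\to0$. Call a rational $t\in(0,r_{n+1})$ \emph{admissible for $\eps$} if
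\[
\PP\big(d(g^{(\eps,t)},g^\eps)>2^{-n}\big)<2^{-n}.
\]
All small positive rationals are admissible. Take $E_\sigma$ from Lemma~\ref{l.Borel}. For $\eps\in\mathbb Q_{>0}^n$ and $\sigma\in\N^n$, define the Borel sets
\[
A_{\eps,\sigma}=\{x:\PP(xg^\eps\in E_\sigma)>1/2\},\qquad
D_{\eps,\sigma}=A_{\eps,\sigma}\setminus\bigcup_{t,j}A_{(\eps,t),(\sigma,j)},
\]
where the union is over admissible $t$ and all $j$.

Fix $y\in G$. The function $h\mapsto1_{E_\sigma}(yh)$ on $H_{n+1}$ is bounded, and right translation acts continuously on $L^1_{\rm loc}(H_{n+1})$. By dominated convergence,
\[
\PP(yhg^{(\eps,t)}\in E_\sigma)\longrightarrow\PP(yhg^\eps\in E_\sigma)\qquad(t\to0)
\]
in $L^1_{\rm loc}(H_{n+1})$ as functions of $h$. Hence the convergence holds for almost every $h$ along some sequence of admissible $t$. Since $E_{(\sigma,j)}$ increases to $E_\sigma$, it follows that $yh\notin D_{\eps,\sigma}$ for almost every $h\in H_{n+1}$. By Proposition~\ref{p.LLM}, $D_{\eps,\sigma}\in\cA(\cX)$.

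There are countably many sets $D_{\eps,\sigma}$, so some $x\in E=A_{\emptyset,\emptyset}$ lies in none of them. By induction we obtain admissible $\eps_1,\eps_2,\dots$ and integers $j_1,j_2,\dots$ with
\[
\PP\big(xg^{(\eps_1,\dots,\eps_n)}\in E_{(j_1,\dots,j_n)}\big)>1/2\qquad\text{for all }n.
\]
By Borel--Cantelli and completeness, $g^{(\eps_1,\dots,\eps_n)}$ converges almost surely. Let $\nu$ be the law of the limit. The portmanteau theorem gives $\nu(x^{-1}\overline{E_{(j_1,\dots,j_n)}})\geqslant1/2$ for each $n$. These closed sets decrease to a subset of $x^{-1}E$.
\end{proof}

\begin{corollary}\label{c.charge}
In a stratified Banach-Lie group, every heat kernel null set is Aronszajn null.
\end{corollary}

\begin{proof}
Choose $r_i$ with $\sum r_i\|X_i\|<\infty$. Then the measure in Theorem~\ref{t.charge} is the heat kernel measure $\nu_T$ with $T=(\eps_iX_i)$.
\end{proof}

\section{Quasi-invariance}\label{s.QI}

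The goal of this section is the following theorem. Quasi-invariance means that the translated measure has the same null sets as the original one.

\begin{theorem}\label{t.QI}
Let $G$ be a stratified Banach-Lie group whose Lie algebra is finite-by-abelian-by-finite. Every non-degenerate Gaussian measure $\gamma$ on $W$ induces a heat kernel measure $\nu$. This measure is quasi-invariant under left and right translation by every element of the Lie algebra generated by $H$.
\end{theorem}

The proof disintegrates Wiener measure along finite-dimensional families of shifts, as in the stratification method of \cite{DLS}. The use of controls at which an endpoint map is submersive is familiar from the positivity theorem of Ben Arous and L\'eandre \cite{BAL}.

\subsection{A formula for the endpoint}

Let $\n_0$ be an ideal as in Definition~\ref{d.FAF}. The centralizer of $[\n_0,\n_0]$ in $\n_0$ is a cofinite ideal of $\g$. Let $U$ be its intersection with $W$, and let $\n$ be the closed ideal generated by $U$. Then $U$ is cofinite in $W$, the ideal $\z=[\n,\n]$ is finite-dimensional, and $[\n,\z]=0$.

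Since $U$ is cofinite, $H\cap U$ is dense in $U$. Thus the monomials with all letters in $H$ and at least two letters in $U$ span a dense subspace of $\z$, which must be all of $\z$. Fix $h$ in the Lie algebra generated by $H$. Choose a finite-dimensional subspace $X\subset H$ that contains the orthogonal complement of $H\cap U$ in $H$, and that generates a Carnot subgroup $K$ containing $h$ and $\z$. Let $X_1,\dots,X_d$ be an orthonormal basis of $X$. We have $B=b+\beta$, where $b$ is a standard Brownian motion on $X$ and $\beta$ is an independent Brownian motion on $U$. Let $k_t=k_t(b)$ solve $dk=k\circ db$, $k_0=0$.

Let $p_1,\dots,p_M$ be a basis of the polynomials on $K$ of degree at most $s$. There are bounded maps $L_\alpha:U\to\n$ with $\Ad_k|_U=\sum_\alpha p_\alpha(k)L_\alpha$. Put $y_\alpha(t)=p_\alpha(k_t)$ and
\[
\eta_\alpha=\int_0^1y_\alpha\,d\beta,\qquad
A=\frac12\sum_{\alpha,\alpha'}\iint_{0<r<t<1}y_\alpha(r)y_{\alpha'}(t)\,[L_\alpha d\beta_r,L_{\alpha'}d\beta_t].
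\]
Conditionally on $b$, these are a $U$-valued Wiener integral and a $\z$-valued double It\^o integral. If $\beta$ is finite-dimensional, then $u_t=g_tk_t^{-1}$ solves $du=u\circ(\Ad_{k_t}d\beta_t)$ in the group $\n$, which has step at most $2$. Therefore
\begin{equation}\label{e.endpoint}
g_1=\Big(\sum_\alpha L_\alpha\eta_\alpha\Big)\cdot\kappa,\qquad \kappa:=A\cdot k_1\in K.
\end{equation}
In general, $\eta$ and $A$ are the limits in probability of their finite-dimensional approximations. For $A$ this follows from the estimate in the proof of \eqref{e.weak}, since $\z$ is finite-dimensional. So the law of \eqref{e.endpoint} is the heat kernel measure $\nu$ induced by $\gamma$.

Let $\Gamma=(\langle y_\alpha,y_{\alpha'}\rangle_{L^2[0,1]})$ be the Gram matrix. Let $q_1,\dots,q_D$ be a homogeneous basis of the polynomials on $K$ of degree at most $2s$ that vanish at $0$, and put
\[
\mu=\mu(b)=\Big(\int_0^1q_i(k_t)\,dt\Big)_{i\leqslant D}\in\R^D.
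\]
Then $\Gamma$ is an affine function of $\mu$. Below, a \emph{family of shifts} is a linear map $w\mapsto h_w$ from a Euclidean space to the piecewise linear paths in $X$ starting at $0$. By \eqref{e.Chen}, $k_t(b+h_w)$ is a polynomial in $w$ of degree at most $s$.

\begin{lemma}\label{l.moments}
\begin{enumerate}[\rm(i)]
\item For any family of shifts, almost surely $\Gamma(b+h_w)$ is positive definite for all $w$.
\item There is a family of shifts $(h_c)$ such that, almost surely, the polynomial map $c\mapsto\mu(b+h_c)$ has a regular point, that is, a point where its differential is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a polynomial $q$ of degree at most $s$, the process $q(k_t(b+h_w))$ has quadratic variation $\sum_i\int_0^1(X_iq)^2(k_t(b+h_w))\,dt$, where $X_i$ is viewed as a left-invariant vector field. The process is linear in $q$ and polynomial in $w$. Hence, along a suitable sequence of partitions, this formula holds for all $q$ and $w$ outside a single null set. If $q$ vanishes along the path, so do all the $X_iq$. A non-zero $q$ of least degree vanishing along the path would therefore be constant, which is absurd.

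(ii) Choose $k^0,\dots,k^D\in K$ whose images under $\mathbf q=(q_1,\dots,q_D)$ are affinely independent. A horizontal path that rests at $k^i$ for a time close to $\tau_i$, and moves quickly between these points, has $\mu$ close to $\sum_i\tau_i\mathbf q(k^i)$. Thus, if $\mathcal H_n$ is the space of paths that are linear on the dyadic intervals of length $2^{-n}$, the closure of $\bigcup_n\mu(\mathcal H_n)$ contains a simplex with non-empty interior. The Zariski closures of the sets $\mu(\mathcal H_n)$ are irreducible and increasing, so they stabilize, necessarily at $\R^D$. Let $(h_c)$ parametrize an $\mathcal H_n$ with Zariski dense image. Then some $D\times D$ minor of the Jacobian of $c\mapsto\mu(h_c)$ is a non-zero polynomial. The component $\mu_i(b+h_c)$ equals $\mu_i(h_c)$ plus terms of degree less than $\deg q_i$ in $c$. So the corresponding minor for $c\mapsto\mu(b+h_c)$ has the same non-zero top-degree part.
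\end{proof}

We now realize $\beta$ in a convenient way. Let $\tilde\beta$ be a copy of $\beta$, let $\Xi=(\Xi_1,\dots,\Xi_M)$ consist of independent copies of $\beta_1$, and let $b,\tilde\beta,\Xi$ be independent. Set $\tilde\eta_\alpha=\int_0^1y_\alpha\,d\tilde\beta$ and
\begin{equation}\label{e.resample}
\theta=\Gamma^{-1/2}\Xi-\Gamma^{-1}\tilde\eta,\qquad d\beta_t=d\tilde\beta_t+\sum_\alpha y_\alpha(t)\theta_\alpha\,dt.
\end{equation}
Given $b$, this replaces the projection of the white noise $d\tilde\beta$ onto the span of the $y_\alpha$ by an independent copy. So $\beta$ is a Brownian motion independent of $b$, as required, and $\eta=\Gamma^{1/2}\Xi$. The first factor in \eqref{e.endpoint} is now a function of $(\Xi,\mu)$.

For a bounded bilinear map $\omega:U\times U\to\z$ and functions $y,y'$ among the $y_\alpha$, substituting \eqref{e.resample} in the Riemann sums gives
\begin{equation}\label{e.area}
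\begin{aligned}
\iint_{r<t}y(r)y'(t)\,\omega(d\beta_r,d\beta_t)
&=\iint_{r<t}y(r)y'(t)\,\omega(d\tilde\beta_r,d\tilde\beta_t)\\
&\quad+\sum_\alpha\omega\Big(\theta_\alpha,\int_0^1y'(t)\Big(\int_0^tyy_\alpha\Big)d\tilde\beta_t\Big)\\
&\quad+\sum_\alpha\omega\Big(\int_0^1y(r)\Big(\int_r^1y'y_\alpha\Big)d\tilde\beta_r,\theta_\alpha\Big)\\
&\quad+\sum_{\alpha,\alpha'}\omega(\theta_\alpha,\theta_{\alpha'})\iint_{r<t}(yy_\alpha)(r)(y'y_{\alpha'})(t)\,dr\,dt.
\end{aligned}
\end{equation}
Each integral on the right is a bounded multilinear function of its arguments from $L^2[0,1]$, with values in $L^2$ of the law of $\tilde\beta$.

\subsection{Shifts in a short time interval}

We regard $F=(\mu,\kappa)\in\R^D\times K$ as a function of $(b,\tilde\beta,\Xi)$. From now on we shift $b$ and keep $\tilde\beta$ and $\Xi$ fixed.

There are indices $i_1,\dots,i_n$ such that $\Phi(a)=(a_1X_{i_1})\cdots(a_nX_{i_n})$ maps $\R^n$ onto $K$ \cite[Lemma 1.40]{FS}. Since $\Phi$ is polynomial, almost every $a$ is a regular point. Let $h^\eps_a$ be the path that vanishes on $[0,1-\eps]$ and then has the increments $a_1X_{i_1},\dots,a_nX_{i_n}$, linearly, on $n$ consecutive intervals of length $\eps/n$. With $(h_c)$ from Lemma~\ref{l.moments}, write $w=(c,a)$ and $h_w^\eps=h_c+h_a^\eps$, and define
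\[
F^\eps(w)=F(b+h^\eps_w,\tilde\beta,\Xi),\qquad
F^0(w)=\big(\mu(b+h_c),\ \kappa(b+h_c,\tilde\beta,\Xi)\,\Phi(a)\big).
\]

\begin{lemma}\label{l.C1}
These random maps have real-analytic versions. Almost surely, $F^\eps\to F^0$ in $C^1_{\rm loc}$ along a fixed sequence $\eps\to0$, and almost every $w$ is a regular point of $F^0$.
\end{lemma}

\begin{proof}
Fix $w$. The paths $k_t(b+h_w^\eps)$ and $k_t(b+h_c)$ agree on $[0,1-\eps]$. After rescaling time, the increment of the driving path $b+h_w^\eps$ on $[1-\eps,1]$ is $h_a^1$, plus $\sqrt\eps$ times a Brownian motion, plus a path with Lipschitz constant $O(\eps)$. By \eqref{e.Chen}, $\sup_t\|k_t(b+h^\eps_w)\|$ is bounded in probability, and
\[
k_1(b+h_w^\eps)\longrightarrow k_1(b+h_c)\,\Phi(a)
\]
in probability. Consequently $\mu(b+h^\eps_w)\to\mu(b+h_c)$, and $y_\alpha(b+h_w^\eps)\to y_\alpha(b+h_c)$ in $L^2[0,1]$, both in probability. By multilinearity, $\tilde\eta$ and the integrals on the right of \eqref{e.area} converge in probability as well.

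All these quantities are polynomials in $w$ of bounded degree. So their coefficients converge in probability, and almost surely along a subsequence. By \eqref{e.resample}, \eqref{e.area} and Lemma~\ref{l.moments}(i), $F^\eps$ is obtained from these polynomials by composing with a fixed analytic map, defined where $\Gamma$ is positive definite. This proves analyticity and convergence. Finally, the differential of $F^0$ is block triangular, and it is surjective whenever $c$ is regular for $\mu(b+h_c)$ and $a$ is regular for $\Phi$.
\end{proof}

\begin{proposition}\label{p.equiv}
The measures $\Law(\Xi,\mu,\kappa)$ and $\Law(\Xi,\mu)\otimes\vol_K$ are equivalent.
\end{proposition}

\begin{proof}
For a Borel set $E\subset U^M\times\R^D\times K$, let $E_\Xi\subset\R^D\times K$ be its section. We take $\eps$ in the sequence from Lemma~\ref{l.C1}.

Suppose first that $E_\Xi$ is almost surely Lebesgue null. Let $\Omega_\eps$ be the event that $F^\eps$ has a regular point. Then $\PP(\Omega_\eps)\to1$. On $\Omega_\eps$, almost every point is regular by analyticity, so $F^\eps(w)\notin E_\Xi$ for almost every $w$. Replacing $b$ by $b+h^\eps_w$ translates the argument of $F^\eps$, and hence preserves $\Omega_\eps$ up to a null set. By Fubini's theorem, for some $w$ the event $\Omega_\eps\cap\{F\in E_\Xi\}$ has probability zero when evaluated at $b+h_w^\eps$. By the Cameron--Martin theorem it has probability zero. Letting $\eps\to0$ gives $\PP(F\in E_\Xi)=0$. Thus the conditional law of $(\mu,\kappa)$ given $\Xi$ has a density, and so does the conditional law of $\kappa$ given $(\Xi,\mu)$. This is one half of the proposition.

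Conversely, suppose $\PP(F\in E_\Xi)=0$. By the theorems of Cameron--Martin and Fubini, almost surely $F^\eps(w)\notin E_\Xi$ for all $\eps$ and almost all $w$. Fix such a sample point and a regular point $w_0$ of $F^0$. By $C^1$ convergence and the inverse function theorem, $F^0(w_0)$ has a neighborhood $O$ which, for small $\eps$, is contained in the image of the set of regular points of $F^\eps$. Near a regular point a map is a projection in suitable coordinates, so $E_\Xi\cap O$ is Lebesgue null. As $w_0$ was arbitrary, $F^0(w)\notin E_\Xi$ for almost every $w$.

Apply Fubini's theorem again, fix a suitable $c$, and remove the shift $h_c$ by the Cameron--Martin theorem. We obtain $\PP((\Xi,\mu,\kappa\Phi(a))\in E)=0$ for almost every $a$. By Sard's theorem, almost every point of $K$ is the image of a regular point of $\Phi$. Hence $\PP((\Xi,\mu,\kappa k)\in E)=0$ for almost every $k\in K$. Integrating in $k$ shows that $E$ is null for $\Law(\Xi,\mu)\otimes\vol_K$.
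\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.QI}]
Existence was shown after \eqref{e.endpoint}. By Proposition~\ref{p.equiv}, $(\Xi,\mu,\kappa h)$ and $(\Xi,\mu,\kappa)$ have equivalent laws, since $h\in K$. By \eqref{e.endpoint}, so do $g_1h$ and $g_1$. Left quasi-invariance follows because $\nu$ is invariant under inversion.
\end{proof}

\begin{corollary}\label{c.GH}
Suppose that $\mathbf C=V_2\oplus\dots\oplus V_s$ is finite-dimensional, and let $m$ be Lebesgue measure on $\mathbf C$. Then the heat kernel measure induced by $\gamma$ is equivalent to $\gamma\times m$.
\end{corollary}

\begin{proof}
The Lie algebra generated by $H$ contains $\mathbf C$. By Theorem~\ref{t.QI}, $\nu(E)=0$ if and only if $\iint1_E(gc)\,m(dc)\,\nu(dg)=0$. If $x$ is the $W$-component of $g$, then $c\mapsto gc-x$ is a polynomial bijection of $\mathbf C$ with unipotent Jacobian. As $x$ has law $\gamma$, the double integral equals $(\gamma\times m)(E)$.
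\end{proof}

\section{Singular heat kernel measures}\label{s.singular}

Throughout this section, $G$ is a stratified Banach-Lie group whose Lie algebra is not finite-by-abelian-by-finite.

\begin{theorem}\label{t.singular}
There are a heat kernel measure $\nu$, a non-zero $f\in W^\ast$ and a Borel set $E\subset G$ with $\nu(E)=1$, such that every horizontal line $\{g\cdot(tY):t\in\R\}$ with $f(Y)\neq0$ meets $E$ in at most two points.
\end{theorem}

We first show that generic finitely generated subgroups of $G$ map onto an explicit matrix group. We then study the heat kernel of that group as its size grows, and conclude by a Baire category argument.

\subsection{The critical layer}

For a cofinite $U\subset W$, let $M_j(U)$ be the span of the monomials of length $j$ with at least two letters in $U$. In particular $M_1(U)=0$. By the Jacobi identity, $M_j(U)$ is spanned by brackets $[m_1,m_2]$ of monomials that each have a letter in $U$.

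\begin{lemma}\label{l.critical}
There are $\ell\in\{2,\dots,s\}$ and a proper cofinite subspace $U\subset W$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $M_\ell(U')$ is infinite-dimensional for every cofinite $U'\subset W$.
\item $Z:=[W,M_{\ell-1}(U)]$ is finite-dimensional.
\item Modulo $Z$, a monomial with letters $v,w\in U$ and $x_1,\dots,x_{\ell-2}\in W$ is a linear combination of the monomials $[v,\ad x_{\sigma(1)}\cdots\ad x_{\sigma(\ell-2)}w]$, where $\sigma$ is a permutation. It lies in $Z$ if some $x_i$ is in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed ideal $\n$ generated by a cofinite $U$ has finite codimension, since $\g/\n$ is nilpotent and finitely generated. Moreover $[\n,\n]$ lies in the closure of $\sum_jM_j(U)$. If for every $j$ some $M_j(U_j)$ were finite-dimensional, then $U=\bigcap_jU_j$ would show that $\g$ is finite-by-abelian-by-finite. So there is a least $\ell$ satisfying (i). We choose a proper cofinite $U$ with $\dim M_j(U)<\infty$ for all $j<\ell$.

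The space $M_{\ell-1}(U)$ is spanned by finitely many brackets $[m_1,m_2]$ as above. For $u\in U$,
\[
[u,[m_1,m_2]]=[[u,m_1],m_2]+[m_1,[u,m_2]],
\]
and $[u,m_i]$ lies in $M_j(U)$ for some $j<\ell$. So the left side ranges over a finite-dimensional space. Since $U$ is cofinite, (ii) follows.

For (iii), use the Jacobi identity to write the monomial as a combination of terms $\ad z_1\cdots\ad z_{\ell-1}w$, where the $z_i$ are the letters other than $w$ in some order. Such a term lies in $Z$ as soon as one of $z_2,\dots,z_{\ell-1}$ is in $U$.
\end{proof}

Fix $\ell$ and $U$, and let $X_1,\dots,X_d$ be a basis of a complement of $U$ in $W$. Let $K$ now be the free Carnot group of step $s$ on generators $e_1,\dots,e_d$. It acts on $\g$ by $\Ad$, through the homomorphism $e_a\mapsto X_a$. We extend functionals on $V_\ell$ by zero to the other layers.

\begin{lemma}\label{l.type}
Let $Y\subset W$ be a finite-dimensional subspace containing $X_1,\dots,X_d$. There are $\phi\in V_\ell^\ast$ and $v,w\in U$ such that
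\begin{enumerate}[\rm(i)]
\item $\phi$ vanishes on $Z$, on all monomials with letters in $Y$, and on all monomials with one letter in $\{v,w\}$ and the other letters in $Y$;
\item the polynomial $p(k)=\phi([v,\Ad_kw])$ on $K$, which is homogeneous of degree $\ell-2$, is not zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z'$ be the finite-dimensional space spanned by $Z$ and the monomials of length $\ell$ with letters in $Y$. For $\phi\in V_\ell^\ast$ vanishing on $Z'$, and for a word $I=(a_1,\dots,a_{\ell-2})$, consider the bilinear form
\[
\omega_{\phi,I}(v,w)=\phi([v,\ad X_{a_1}\cdots\ad X_{a_{\ell-2}}w]),\qquad v,w\in U.
\]
We claim that these forms have unbounded rank. We use the classical maximal rank argument of \cite{Flanders}. Suppose the ranks are bounded, fix $I$, and let $\omega_0$ have the maximal rank $r$ among the forms $\omega=\omega_{\phi,I}$. Choose $v_i,w_i$, $i\leqslant r$, with $\omega_0(v_i,w_j)=\delta_{ij}$. Let $v$ and $w$ be in the left and right kernels of $\omega_0$. The determinant of $\omega_0+t\omega$ on $(v_1,\dots,v_r,v)\times(w_1,\dots,w_r,w)$ is zero, and it equals $t\omega(v,w)+O(t^2)$. So $\omega(v,w)=0$. Intersecting the kernels over all $I$ gives a cofinite $U'\subset U$ on which all the $\omega_{\phi,I}$ vanish. By Hahn--Banach and Lemma~\ref{l.critical}(iii), $M_\ell(U')\subset Z'$. This contradicts Lemma~\ref{l.critical}(i) and proves the claim.

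Let $U_\phi$ consist of those $u\in U$ for which $\phi$ vanishes on every monomial with one letter $u$ and the other letters in $Y$. Its codimension in $U$ is at most a constant $C$ that depends only on $\ell$ and $\dim Y$. A form $\omega_{\phi,I}$ of rank greater than $2C$ is non-zero at some $(v,w)\in U_\phi\times U_\phi$. This value is a derivative of $p$ at $0$.
\end{proof}

\subsection{A matrix quotient of generic subgroups}

Let $m=d+N$ with $N\geqslant2$, and let $\ff_m$ be the free Lie algebra of step $s$ on $e_1,\dots,e_m$. It contains $K$. In this subsection the index $a$ ranges over $\{1,\dots,d\}$, and $i,j,l,n$ range over $\{d+1,\dots,m\}$. Consider the affine space
\[
\cT_m=\{T\in W^m: T_a\in X_a+U,\ T_j\in U\}.
\]
Each $T\in W^m$ defines a homomorphism $T_\ast:\ff_m\to\g$, with image $G_T$, that sends the generators to the entries of $T$. Call $T\in\cT_m$ \emph{generic} if $T_\ast$ has the maximal rank on $\cT_m$. Since $T_\ast$ is polynomial in $T$, the generic tuples form a dense open set. On that set $\Ker T_\ast$ has constant dimension, so it depends continuously on $T$.

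Let $p$ be a homogeneous polynomial of degree $\ell-2$ on $K$. Let $\cP$ be a space of polynomials of degree at most $\max(\ell-2,1)$ that contains $p$ and is invariant under the left translations $q\mapsto q(k\,\cdot)$. Put $D_aq(k)=\frac{d}{dt}\big|_{t=0}q((te_a)k)$. We define operators acting \emph{on the right} on $\R^N\oplus\cP\oplus\R^N$, where the outer summands have bases $(\bu_j)$ and $(\bu_j')$, by
\[
q\,\rho(e_a)=D_aq,\qquad \bu_j\,\rho(e_j)=N^{-1/2}p,\qquad q\,\rho(e_j)=N^{-1/2}q(0)\,\bu'_j
\]
for $q\in\cP$. All other values on basis vectors are zero. A product of more than $\ell$ of these operators vanishes, so $\rho$ extends to a representation of $\ff_m$. We also write $\rho$ for the representation of the corresponding group. For $k\in K$, the operator $\rho(k)$ fixes the $\bu_j$ and $\bu'_j$ and sends $q$ to $q(k\,\cdot)$.

\begin{proposition}\label{p.quotient}
One can choose $p\neq0$ and $\cP$, independently of $m$, so that $\Ker T_\ast\subset\Ker\rho$ for all $m\geqslant d+2$ and all generic $T\in\cT_m$. Moreover:
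\begin{enumerate}[\rm(i)]
\item $\cP$ contains $1$ and a non-zero homogeneous polynomial $f$ of degree one;
\item if $\ell=2$ then $p=1$;
\item if $\ell\geqslant3$ then $\cP$ is the span of the left translates of $p$, and $p(k^{-1})=\pm p(k)$ with a fixed sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\ell\geqslant3$. For any homogeneous $p$ of degree $\ell-2$ and $x\in\ff_m$, let $\psi^p_{ij}(x)$ be $N$ times the $\bu'_j$-coordinate of $\bu_i\rho(x)$. It is linear in $p$ and does not depend on $\cP$. The functional $\psi_{ij}^p$ vanishes on a monomial in the generators unless exactly two of its letters have index greater than $d$. It also vanishes on $[e_a,x]$ when $x$ is such a monomial. Subject to these two properties, it is determined by the values
\begin{equation}\label{e.psi}
\psi^p_{ij}([e_l,\Ad_ke_n])=\delta_{il}\delta_{jn}\,p(k)-\delta_{in}\delta_{jl}\,p(k^{-1}),
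\end{equation}
which follow from
\begin{equation}\label{e.conj}
\bu_n\,\rho(\Ad_ke_n)=N^{-1/2}p(k^{-1}\,\cdot),\qquad q\,\rho(\Ad_ke_n)=N^{-1/2}q(k)\,\bu_n'.
\end{equation}

Let $T$ be generic. Let $Y$ contain the $X_a$ and the entries of $T$, and take $\phi,v,w,p$ as in Lemma~\ref{l.type}. For $\xi,\zeta\in\R^N$, set $R_a=X_a$ and $R_j=\xi_jv+\zeta_jw$. Define $T^t\in\cT_m$ by $T^t_a=T_a$ and $T^t_j=T_j+tR_j$. We claim that
\begin{equation}\label{e.perturb}
\phi\circ T^t_\ast=t^2\,\phi\circ R_\ast.
\end{equation}
Indeed, expand a monomial in powers of $t$. The terms of order $0$ and $1$ vanish by Lemma~\ref{l.type}(i). In the other terms two letters lie in $U$. By Lemma~\ref{l.critical}(iii), we may then replace each remaining $T_a$ by $X_a$, and discard the terms with a third letter in $U$. What is left is \eqref{e.perturb}.

Every $x\in\Ker T_\ast$ is the limit, as $t\to0$, of elements $x_t\in\Ker T^t_\ast$. By \eqref{e.perturb}, $\phi(R_\ast x)=0$ for all $\xi,\zeta$. Since $\phi$ vanishes on $Z$,
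\[
\phi([w,\Ad_kv])=\phi([\Ad_{k^{-1}}w,v])=-p(k^{-1}).
\]
Comparing with \eqref{e.psi}, we see that the coefficient of $\xi_i\zeta_j$ in $\phi\circ R_\ast$ is $\psi^p_{ij}$. Thus all the $\psi^p_{ij}$ vanish on $\Ker T_\ast$.

To make $p$ independent of $T$, fix a norm on the polynomials of degree at most $\ell-2$. Let $\Pi(Y)$ be the closure of the set of all $p$ of norm one that arise as in Lemma~\ref{l.type}. These sets are compact, non-empty, and decreasing in $Y$, so they have a common point $p_0$. Then the $\psi_{ij}^{p_0}$ vanish on $\Ker T_\ast$ for all $m$ and all generic $T$. With $\check p_0(k)=p_0(k^{-1})$, formula \eqref{e.psi} gives $\psi^{\check p_0}_{ij}=-\psi^{p_0}_{ji}$. We take for $p$ a non-zero polynomial among $p_0\pm\check p_0$, and define $\cP$ by (iii). A non-constant homogeneous polynomial has a non-zero derivative $D_a$, of degree one less. Repeated differentiation of $p$ therefore gives (i).

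Now let $x\in\Ker T_\ast$. Since $\psi_{ij}^p(x)=0$, we can write
\[
\bu_i\rho(x)=\alpha_i\in\cP,\qquad q\rho(x)=qL+\sum_j\lambda_j(q)\bu'_j,
\]
where $L$ is an operator on $\cP$ and $\lambda_j\in\cP^\ast$. The element $x'=[x,\Ad_ke_n]$ is also in $\Ker T_\ast$, so by \eqref{e.conj}
\[
0=N^{-1/2}\psi_{ij}^p(x')=\delta_{jn}\,\alpha_i(k)-\delta_{in}\,\lambda_j(p(k^{-1}\,\cdot)).
\]
The choice $j=n\neq i$ gives $\alpha_i=0$, and the choice $i=n\neq j$ gives $\lambda_j=0$. This holds for every element of $\Ker T_\ast$, in particular for $x'$. Hence $0=\bu_n\rho(x')=-N^{-1/2}p(k^{-1}\,\cdot)L$ for all $k$, and $L=0$. Thus $\rho(x)=0$.

Finally, suppose that $\ell=2$. Let $p=1$, let $f$ be any non-zero homogeneous polynomial of degree one, and let $\cP=\operatorname{span}\{1,f\}$. We now perturb all $m$ entries. For $\xi,\zeta\in\R^m$, put $R_r=\xi_rv+\zeta_rw$ for $1\leqslant r\leqslant m$, and $T^t=T+tR\in\cT_m$. Then \eqref{e.perturb} holds by Lemma~\ref{l.type}(i), and
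\[
\phi(R_\ast[e_r,e_{r'}])=(\xi_r\zeta_{r'}-\xi_{r'}\zeta_r)\,\phi([v,w]),\qquad\phi([v,w])\neq0.
\]
As before, $\phi\circ R_\ast$ vanishes on $\Ker T_\ast$. So elements of $\Ker T_\ast$ have no component in the second layer. Since $\Ker T_\ast$ is an ideal, they have none in the first layer either, and $\rho$ vanishes on the remaining layers.
\end{proof}

We fix $p$, $\cP$ and $f$ from now on. For generic $T$, we regard $\rho$ as a representation of $G_T$. Let $\pi:G\to W/U\cong\R^d$ be the natural homomorphism, in the basis $(X_a)$. The polynomial $f$ is a linear function on the first layer $\R^d$ of $K$. Through $\pi$ it defines a homomorphism $f:G\to\R$, whose restriction to $W$ is a non-zero bounded functional.

\subsection{Recovering a coordinate of the endpoint}

Let $b$ be a standard Brownian motion on $\R^d$, and let $k_t$ be the Brownian motion on $K$ that it drives. Define
\[
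y_0=1,\qquad y_{n+1}(t)=(Qy_n)(t):=\int_0^ty_n(r)\,p(k_r^{-1}k_t)\,dr,
\]
and
\[
I_n=\int_0^1y_n(t)\,dt,\qquad I'_n=\int_0^1y_n(t)f(b_t)\,dt.
\]

\begin{lemma}\label{l.recover}
The random variable $f(b_1)$ is almost surely equal to a measurable function of $(I_n,I_n')_{n\geqslant0}$.
\end{lemma}

\begin{proof}
If $\ell=2$, then $y_n(t)=t^n/n!$ and $I'_n/I_n\to f(b_1)$. Assume $\ell\geqslant3$. The series $y=\sum_ny_n$ converges locally uniformly on $[0,\infty)$ and solves $y=1+Qy$. The $\cP$-valued process
\[
q_t=1+\int_0^ty(r)\,p(k_r^{-1}k_t\,\cdot)\,dr
\]
satisfies $q_t(0)=y(t)$, and so it solves the linear equation
\begin{equation}\label{e.linear}
dq_t=q_t(0)\,p\,dt+\sum_aD_aq_t\circ db^a_t.
\end{equation}

The component of top degree of $q\in\cP$ is $\Lambda_0(q)p$ for a linear functional $\Lambda_0$. It satisfies $\Lambda_0(p(k\,\cdot))=1$, $\Lambda_0(1)=0$ and $\Lambda_0\circ D_a=0$. Next, write $f=\sum_ic_i\,p(h_i\,\cdot)$ with $h_i\in K$. By the symmetry of $p$, we have $f(k)=-f(k^{-1})=\mp\sum_ic_i\,p(kh_i^{-1})$. So there is $\Lambda_1\in\cP^\ast$ with $\Lambda_1(p(k\,\cdot))=f(k)$ for all $k$. Applying both functionals to $q_t$, we find that whenever $\Lambda_0(q_t)=\int_0^ty\neq0$,
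\begin{equation}\label{e.ratio}
f(b_t)=\frac{\int_0^ty(r)f(b_r)\,dr-\Lambda_1(1)}{\int_0^ty(r)\,dr}+\frac{\Lambda_1(q_t)}{\Lambda_0(q_t)}.
\end{equation}
Let $I_n,I_n'$ be evaluated at the rescaled Brownian motion $(t^{-1/2}b_{t\tau})_{\tau\leqslant1}$. By homogeneity of $p$, the two integrals in \eqref{e.ratio} equal $\sum_nt^{(n\ell+3)/2}I'_n$ and $\sum_nt^{(n\ell+2)/2}I_n$. After dividing \eqref{e.ratio} by $\sqrt t$, we see that it suffices to find $t_j\to\infty$ such that
\begin{equation}\label{e.anti}
t_j^{-1/2}\,|q_{t_j}|\,/\,|\Lambda_0(q_{t_j})|\longrightarrow0\quad\text{in probability}.
\end{equation}
Indeed, $f(b_1)$ is then a limit in probability of measurable functions of $(I_n,I'_n)_n$.

Let $\tilde q_t$ solve \eqref{e.linear} with an arbitrary initial value $q\neq0$. The equation is linear, so $\tilde q_t$ never vanishes. We claim that $\Sigma=\{t:\Lambda_0(\tilde q_t)=0\}$ is almost surely Lebesgue null. The function $\Lambda_0(\tilde q_t)$ is $C^1$ with derivative $\tilde q_t(0)$, so $\tilde q_t(0)=0$ almost everywhere on $\Sigma$. Suppose $\lambda\in\cP^\ast$ and $\lambda(\tilde q_t)=0$ almost everywhere on $\Sigma$. The quadratic variation of a continuous semimartingale does not charge its zero set, by the occupation times formula \cite[Chapter VI]{RY}. Hence $\lambda(D_a\tilde q_t)=0$ almost everywhere on $\Sigma$, for each $a$. By induction, all iterated derivatives of $\tilde q_t$ vanish at $0$ for almost every $t\in\Sigma$. This forces $\tilde q_t=0$, and the claim follows.

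By the claim and dominated convergence,
\[
\int_0^1\E\min\Big(1,\ j^{-1/2}\frac{|\tilde q_\tau|}{|\Lambda_0(\tilde q_\tau)|}\Big)\,d\tau
\]
is a continuous function of $q$ on the unit sphere of $\cP$, and it decreases to $0$ as $j\to\infty$. By Dini's theorem the convergence is uniform. The expression is unchanged when $q$ is multiplied by a scalar. The Markov property at time $j$ now gives $t_j\in[j,j+1]$ satisfying \eqref{e.anti}.
\end{proof}

\subsection{Thin sets of large measure}

Call a subset of $G$ \emph{$\eps$-thin} if it does not contain three points on a horizontal line whose values of $f$ differ pairwise by at least $\eps$. The set of such triples $(g_1,g_2,g_3)$ is closed in $G^3$, because collinearity means that $g_1^{-1}g_2$ and $g_1^{-1}g_3$ lie in $W$ and are linearly dependent. Hence every compact $\eps$-thin set has an open $\eps$-thin neighborhood.

\begin{proposition}\label{p.thin}
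Let $\eps>0$. For all large $m$ and every generic $T\in\cT_m$, there is an open $\eps$-thin set $O\subset G$ with $\nu_T(O)>1-\eps$.
\end{proposition}

\begin{proof}
Fix an inner product on $\cP$, and let $\|\cdot\|$ be the resulting operator norm on $\R^N\oplus\cP\oplus\R^N$. For a matrix $M$ on this space, let $x(M)$ and $z(M)$ be the components of $1\cdot M$ and $f\cdot M$ in the last summand, where $1,f\in\cP$. These are row vectors in $\R^N$. Let $S(M)$ be the $N\times N$ block of $M$ that maps the first summand to the last.

We first describe $M=\rho(g_1^T)$. Write $b=(B^1,\dots,B^d)$, so that $\pi(g_1^T)=b_1$, and put $\cJ y=N^{-1/2}(\int_0^1y\,dB^j)_{d<j\leqslant m}$. Solving the block triangular equation for $\rho(g^T_t)$ gives
\begin{gather*}
x=\cJ1,\qquad z=\cJ(f(b)),\\
S_{ij}=\frac1N\iint_{0<r<t<1}p(k_r^{-1}k_t)\,dB^i_r\,dB^j_t+\frac{p(0)}{2N}\delta_{ij},
\end{gather*}
where the integral is an It\^o integral conditionally on $b$. The diagonal blocks of $M$ are two identities and the translation by $k_1$. The two remaining non-zero blocks are $q\mapsto\cJ(q(k))$ and $\bu_i\mapsto N^{-1/2}\int_0^1p(k_r^{-1}k_1\,\cdot)\,dB^i_r$. In particular, the law of $(b_1,M)$ does not depend on $T$. By the It\^o isometry, given $b$, the expected squared Hilbert--Schmidt norms of the off-diagonal blocks are bounded independently of $N$. So $\|M\|$ is bounded in probability, uniformly in $N$.

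Condition on $b$ and let $N\to\infty$. For $y,y'\in L^2[0,1]$ we have, in probability,
\begin{equation}\label{e.LLN}
\langle\cJ y,\cJ y'\rangle\to\langle y,y'\rangle,\qquad|(\cJ y)S-\cJ(Qy)|\to0.
\end{equation}
The first statement is the law of large numbers. For the second, we may ignore the diagonal term in $S$. If the kernel $p(k_r^{-1}k_t)1_{r<t}$ is replaced by $1_J(r)1_{J'}(t)$, with an interval $J$ to the left of an interval $J'$, then $(\cJ y)S=\langle\cJ y,\cJ1_J\rangle\cJ1_{J'}$ and the first statement applies. Linear combinations of such kernels are dense in $L^2(\{r<t\})$. The approximation is uniform in $N$, because $\E|\cJ y|^2=\|y\|^2$ and $\E\|S\|_{\rm HS}^2$ is the squared $L^2$ norm of the kernel. This proves \eqref{e.LLN}. Iterating it, we obtain, in probability,
\begin{equation}\label{e.invariants}
|x|^2\to1,\qquad xS^nx^\top\to I_n,\qquad xS^nz^\top\to I_n'.
\end{equation}

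By Lemma~\ref{l.recover}, there are $n_0$ and a Lipschitz function $\theta$ such that
\[
\PP\big(|f(b_1)-\theta((I_n,I'_n)_{n\leqslant n_0})|>\eps/8\big)<\eps/4.
\]
Put $\Theta(M)=\theta((xS^nx^\top,xS^nz^\top)_{n\leqslant n_0})$. Choose $R$, independent of $N$, such that $|b_1|\leqslant R$ and $\|M\|\leqslant R$ with probability greater than $1-\eps/4$. For $\eta>0$ consider the closed set
\[
C=\left\{g\in G_T:\ \begin{gathered}|\pi(g)|\leqslant R,\quad\|\rho(g)\|\leqslant R,\\ |f(g)-\Theta(\rho(g))|\leqslant\eps/4,\quad\big||x(\rho(g))|^2-1\big|\leqslant\eta\end{gathered}\right\}.
\]
By \eqref{e.invariants}, for each $\eta$ we have $\nu_T(C)>1-\eps$ once $N$ is large. We show that $C$ is $\eps$-thin for some $\eta$ independent of $N$. The proposition then follows by taking a compact subset of $C$ of measure greater than $1-\eps$.

Let $g,g'\in C$ lie on a horizontal line. Then $g^{-1}g'\in W\cap G_T$, so $g'=g\cdot T_\ast(u+c)$ with $u\in\operatorname{span}(e_1,\dots,e_d)$ and $c\in\operatorname{span}(e_{d+1},\dots,e_m)\cong\R^N$. We have $|u|=|\pi(g')-\pi(g)|\leqslant2R$ and
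\begin{equation}\label{e.xline}
x(\rho(g'))=x(\rho(g))+N^{-1/2}c.
\end{equation}
Viewing $u$ and $c$ in the Lie algebra, $\rho(g')=\rho(g)e^{\rho(u)+\rho(c)}$. Here $\|\rho(u)\|\leqslant C_0|u|$ and $\|\rho(c)\|\leqslant C_0N^{-1/2}|c|$, with $C_0$ independent of $N$. Right multiplication by $e^{\rho(u)}$ does not change $x$, $z$ or $S$, and hence does not change $\Theta$. Moreover, $\Theta$ is Lipschitz on $\|\cdot\|$-bounded sets, uniformly in $N$. So there is $L>0$, independent of $N$ and $\eta$, such that
\[
|\Theta(\rho(g'))-\Theta(\rho(g))|\leqslant LN^{-1/2}|c|\qquad\text{if }N^{-1/2}|c|\leqslant1.
\]
If $|f(g')-f(g)|\geqslant\eps$, then the left side is at least $\eps/2$, and therefore
\[
|x(\rho(g'))-x(\rho(g))|\geqslant r_0:=\min(1,\eps/(2L)).
\]

Suppose $C$ is not $\eps$-thin. By \eqref{e.xline} we obtain three collinear points $x_1,x_2,x_3\in\R^N$, at mutual distances at least $r_0$, with $||x_i|^2-1|\leqslant\eta$. We may assume $x_2=\lambda x_1+(1-\lambda)x_3$ with $0<\lambda<1$. Then
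\[
r_0^2\leqslant|x_1-x_2|\,|x_2-x_3|=\lambda|x_1|^2+(1-\lambda)|x_3|^2-|x_2|^2\leqslant2\eta.
\]
Thus $\eta=r_0^2/3$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.singular}]
Let $\cT$ be the set of $T\in\ell_1(\N;W)$ with $T_a\in X_a+U$ for $a\leqslant d$ and $T_j\in U$ for $j>d$. It is a complete metric space. Let $\mathcal O_n$ consist of those $T\in\cT$ for which $\nu_T(O)>1-2^{-n}$ for some open $2^{-n}$-thin set $O$. This set is open, because $T\mapsto\nu_T$ is weakly continuous. It is also dense. Indeed, finitely supported sequences are dense in $\cT$, each of them belongs to $\cT_m$ for all large $m$, and Proposition~\ref{p.thin} applies to a dense subset of $\cT_m$.

For $w\in W$ and $n\geqslant1$, the set of $T\in\cT$ whose span comes within distance less than $1/n$ of $w$ is open and dense as well. To see density, write $w=\sum_{a\leqslant d}c_aT_a+u$ with $u\in U$, and replace a distant entry of $T$ by a small multiple of $u$. Since $W$ is separable, Baire's theorem gives $T\in\bigcap_n\mathcal O_n$ with dense span. Then $\nu=\nu_T$ is a heat kernel measure.

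Choose open $2^{-n}$-thin sets $O_n$ with $\nu(O_n)>1-2^{-n}$, and put $E=\bigcup_{n_0}\bigcap_{n\geqslant n_0}O_n$. By Borel--Cantelli, $\nu(E)=1$. Three distinct points of $E$ on a horizontal line with direction $Y\notin\Ker f$ would have distinct values of $f$, and would lie in $O_n$ for all large $n$. This is impossible.
\end{proof}

\section{Heat kernel null sets}\label{s.main}

\begin{theorem}\label{t.main}
For a stratified Banach-Lie group $G$ with Lie algebra $\g$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item A Borel subset of $G$ is Aronszajn null if and only if it is heat kernel null.
\item Every heat kernel measure on $G$ is quasi-invariant under left and right translation by its Cameron--Martin space.
\item $\g$ is finite-by-abelian-by-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t.QI} shows that (c) implies (b).

Assume (b). By Corollary~\ref{c.charge} and left invariance of the Aronszajn null sets, to prove (a) we only need $\nu(E)=0$ for a heat kernel measure $\nu$ and an Aronszajn null set $E$. We argue as in \cite{Phelps} and \cite[Lemma 6.7]{EGLL}. A dense sequence $(Y_i)$ in the Cameron--Martin space is Carnot-spanning, so $E=\bigcup_iE_i$ with $E_i\in\cA(Y_i)$. By Fubini's theorem, $\nu(\{g:g\cdot(tY_i)\in E_i\})=0$ for almost every $t$. Quasi-invariance gives $\nu(E_i)=0$.

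Finally, suppose that (c) fails, and take $\nu,f,E$ from Theorem~\ref{t.singular}. Every Carnot-spanning sequence contains an element $Y$ with $f(Y)\neq0$, and $E\in\cA(Y)$. So $E$ is Aronszajn null while $\nu(E)=1$, and (a) fails.
\end{proof}

By \cite[Theorem 4.1 and Proposition 4.3]{EGLL}, an infinite-dimensional Carnot group with locally compact commutator subgroup is a stratified Banach-Lie group, and that subgroup is finite-dimensional. We obtain the statement conjectured in \cite{EGLL}.

\begin{corollary}
In an infinite-dimensional Carnot group of any step with locally compact commutator subgroup, a Borel set is Aronszajn null if and only if it is heat kernel null.
\end{corollary}

\begin{example}
Let $U_1,\dots,U_s$ be copies of an infinite-dimensional separable Banach space. Put $\g=\R X\oplus U_1\oplus\dots\oplus U_s$, where $\bigoplus_jU_j$ is abelian, $\ad X$ is the identity map from $U_j$ to $U_{j+1}$ for $j<s$, and $\ad X$ vanishes on $U_s$. This algebra is stratified with first layer $\R X\oplus U_1$, and for $s\geqslant2$ its commutator is infinite-dimensional. It has an abelian ideal of codimension one, so (a) and (b) hold.
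\end{example}

\begin{example}
Let $W=\ell_2\times\ell_2$ and $V_2=\ell_2$, with $[(x,y),(x',y')]=(x_iy_i'-x_i'y_i)_i$. This is the $\ell_2$-product of Heisenberg groups considered in \cite[Section 3]{EGLL}. Let $U\subset W$ be closed of codimension $c$. A block of $c+1$ indices spans a symplectic space of dimension $2c+2$, which $U$ meets in dimension at least $c+2$. This intersection is not isotropic, so $[U,U]$ contains a non-zero vector supported in the block. Using disjoint blocks, we get $\dim[U,U]=\infty$. Hence (c) fails, and this step $2$ group carries a heat kernel measure concentrated on an Aronszajn null set.
\end{example}

\section{Open questions}\label{s.questions}

\subsection{Groups without a Banach structure}

Theorem~\ref{t.charge} holds in all infinite-dimensional Carnot groups, whereas our classification uses nilpotency and the linear structure.

\begin{question}
In which general infinite-dimensional Carnot groups do all weak limits of the kind appearing in Theorem~\ref{t.charge} vanish on the Aronszajn null sets?
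\end{question}

\subsection{Individual heat kernel measures}

Theorem~\ref{t.singular} produces a singular measure by a category argument, and does not decide the behavior of a given one.

\begin{question}
If $\g$ is not finite-by-abelian-by-finite, which Gaussian measures on $W$ induce quasi-invariant heat kernel measures?
\end{question}

\subsection{Estimates for the densities}

The proof of Theorem~\ref{t.QI} is qualitative. For Heisenberg-like groups, integrability and smoothness of the Radon--Nikodym derivatives are known from \cite{BGM,DEM}.

\begin{question}
Do the Radon--Nikodym derivatives in Theorem~\ref{t.QI} belong to $L^p(\nu)$ for every finite $p$?
\end{question}

\end{document}
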